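# Countability cannot be removed from the Paris–Kirby end extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris and Kirby proved that for $n\ge2$ every countable model of $B\Sigma_n$ has a proper $\Sigma_n$-elementary end extension. We show in ZFC that this fails in every uncountable cardinality, and for every completion of $B\Sigma_n+\neg I\Sigma_n$. Likewise, in every uncountable cardinality there is a model of $B\Sigma_1+\exp$ with no proper end extension satisfying $I\Delta_0$. The models are built from a single fast-growing sequence, which fulfils $\exp$ in the sense of Kripke and Quinsey, by intersecting definable hulls across a gap in its index set.

## 1. Introduction

MacDowell and Specker [MS] proved that every model of Peano arithmetic, of any cardinality, has a proper elementary end extension. We study the corresponding statement for the collection schemes $B\Sigma_n$, which include $I\Delta_0$. Call $K$ an **$n$-extension** of $M$ if $K$ is a proper end extension of $M$ and

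- $K\models I\Delta_0$, when $n=1$;
- $M\prec_{\Sigma_n}K$, when $n\ge2$.

### Previous results

- **(K1)** A model of $I\Delta_0$ with an $n$-extension satisfies $B\Sigma_n$. For $n\ge2$, every *countable* model of $B\Sigma_n$ has an $n$-extension (Paris and Kirby [PK]).
- **(K2)** Every *countable* model of $B\Sigma_1+\exp$ has a $1$-extension (Wilkie and Paris [WP]).
- **(K3)** For $n\ge2$, every *countable* model of $B\Sigma_n$ has an $n$-extension satisfying $B\Sigma_{n-1}$ (Sun [Su]).
- **(K4)** Every model of the stronger theory $I\Sigma_n$, of any cardinality, has an $n$-extension. For $n\ge2$ this is due to Clote ([Cl], read with its addendum; see also [CD]). For $n=1$ it is proved by Dimitracopoulos and Paschalis [DP], who note that it also follows from work of Enayat and Wong [EW, Wo].

Whether countability can be dropped from (K1) is a question going back to [PK] and [Cl], and the same question arises for (K2). To my knowledge, (K4) has remained the best result for arbitrary cardinalities, and no counterexample was known for any $n$.

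### New results

We answer both questions negatively.

**Theorem A.** *Let $n\ge1$ and $M_0\models B\Sigma_n+\exp+\neg I\Sigma_n$. Let $\lambda$ be a regular uncountable cardinal, and let $\kappa\ge\max(\lambda,|M_0|)$. Then $M_0$ has an elementary extension of cardinality $\kappa$ and cofinality $\lambda$ that has no $n$-extension.*

Such models $M_0$ exist for every $n$ [PK, HP]. The axiom $\exp$ is redundant for $n\ge2$.

By (K4), the hypothesis $\neg I\Sigma_n$ is necessary. An amalgamation argument shows that uncountable cofinality is necessary too.

**Theorem B.** *Every model of $B\Sigma_n+\exp$ of countable cofinality has an $n$-extension.*

So a completion of $B\Sigma_n+\exp$ has a model of cardinality $\kappa$ and regular cofinality $\lambda\le\kappa$ without an $n$-extension exactly when $\lambda>\omega$ and the completion refutes $I\Sigma_n$. We also obtain a converse to (K4).

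**Corollary C.** *Let $T\supseteq I\Delta_0+\exp$ be a theory in the language of arithmetic. Every model of $T$ has an $n$-extension if and only if $T\vdash I\Sigma_n$.*

Every countable model of $B\Sigma_1+\exp$ expands to a model of $\mathsf{WKL}_0^*$ [SS]. Every countable model of $B\Sigma_2$ expands to a model of $\mathsf{RCA}_0+B\Sigma^0_2+\mathsf{COH}$ [CSY]. These theorems also need countability.

**Corollary D.** *Let $\kappa$ be uncountable.*

1. *Every completion of $B\Sigma_1+\exp+\neg I\Sigma_1$ has a model of size $\kappa$ with no expansion to a model of $\mathsf{WKL}_0^*$.*
2. *Every completion of $B\Sigma_2+\neg I\Sigma_2$ has a model of size $\kappa$ with no expansion to a model of $\mathsf{RCA}_0+B\Sigma^0_2+\mathsf{COH}$. In particular, it has none to a model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$.*

We do not address the separate problem of whether $\exp$ can be dropped from (K2) for countable models.

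### Method

Our construction shares a device with Kripke's notion of *fulfilment*, as developed by Quinsey [Q]. One bounds the unbounded quantifiers of a formula by terms of a finite sequence $a_0<\dots<a_\ell$. For example, the sequence fulfils $\forall x\exists y\,\theta$ if
$$\forall i<\ell\ \ \forall x<a_i\ \exists y<a_{i+1}\ \theta .$$
If $\ell$ is nonstandard, every cut in the index set then yields a model of the fulfilled sentence [Q, Lemma 1.1]. Quinsey uses this to construct models of collection [Q, Theorem 4.2].

We use uncountably many cuts of one such sequence at once. They give an increasing chain of models $L_\alpha$ and a decreasing chain of models $U_\alpha$, converging from opposite sides to a model $N$. Our model is
$$M=\bigcap_{\alpha<\lambda}\{x:\ x\text{ is }\Sigma_1\text{-definable in }U_\alpha\text{ with parameters from }L_\alpha\}.$$
Bounding quantifiers by terms of the sequence shows that $M\prec N$. A diagonal argument at a closure point $\delta<\lambda$ shows that $M$ has no $n$-extension.

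Non-extendible models of ZFC of size $\aleph_1$ are known from work of Kaufmann and Enayat; see [En]. A related phenomenon in arithmetic is the failure of the low basis theorem without $\Sigma_1$-induction [FKWY]. Neither result is used here.

## 2. Preliminaries and an obstruction to end extensions

We use standard facts about fragments of arithmetic from [HP]. A *cut* is a nonempty initial segment closed under successor. We write $x\in s$ for the $\Delta_0$ relation "the $x$-th binary digit of $s$ is 1". Finite sequences and functions are coded as sets of pairs. The pair $\langle x,y\rangle$ has projections $(\cdot)_0$ and $(\cdot)_1$.

Add a unary predicate $A$ to the language, and write $\Delta_0^A,\Sigma_1^A,\Pi_1^A$ for the resulting formula classes. In a model of $I\Delta_0^A$ we have:

- **Coding.** If $2^c$ exists, every $\Delta_0^A$-definable subset of $[0,c)$ has a code below $2^c$.
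- **Overspill.** A $\Delta_0^A$ formula true throughout a proper cut is true throughout $[0,b]$ for some $b$ above the cut.
- **Absoluteness.** A cut closed under $x\mapsto2^x$ satisfies $I\Delta_0^A+\exp$, and $\Delta_0^A$ formulas are absolute for it.

Fix $n\ge1$. In a model $M\models B\Sigma_n+\exp$, interpret $A$ as $\emptyset$ if $n=1$, and as the usual universal $\Sigma_{n-1}$ set if $n\ge2$. The $\Delta_0^A$ relations are then $\Delta_n$, and the $\Sigma_1^A$ relations are exactly the $\Sigma_n$ relations. Hence $M\models B\Sigma_1^A+\exp$, and $M\models I\Sigma_1^A$ if and only if $M\models I\Sigma_n$.

**Lemma 1.** *Every $n$-extension $K$ of $M$ expands to a model of $I\Delta_0^A$ with $A^K\cap M=A^M$.*

*Proof.* For $n=1$ take $A^K=\emptyset$. Let $n\ge2$. Then $K\models I\Sigma_{n-2}+\exp$, since this theory is $\Pi_n$-axiomatizable. Write the definition of $A^M$ as $\exists y\,\psi(x,y)$ with $\psi\in\Pi_{n-2}$. Pick $b\in K\setminus M$ and put
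$$A^K=\{x<b: K\models\exists y<b\ \psi(x,y)\}.$$
Elementarity gives $A^K\cap M=A^M$. Bounded $\Pi_{n-2}$ relations are coded in $K$, so $A^K$ is coded. Thus $I\Delta_0^A$ holds. ∎

The theory $I\Delta_0^A+\exp$ has a universal $\Sigma_1^A$ formula $\mathrm{Sat}(m,k,e)$. That is, for every $\Sigma_1^A$ formula $\chi(k,e)$ there is a standard $m$ such that the theory proves $\chi(k,e)\leftrightarrow\mathrm{Sat}(m,k,e)$.

For $k=0,1$, write $\mathrm{Sat}((e)_0,k,e)$ as $\exists y\,\theta_k(e,y)$ with $\theta_k\in\Delta_0^A$. Define
$$\pi_0(e,y):\equiv\theta_0(e,y)\wedge\forall z<y\,\neg\theta_1(e,z),$$
$$\pi_1(e,y):\equiv\theta_1(e,y)\wedge\forall z\le y\,\neg\theta_0(e,z).$$
Let $P_k=\{e:\exists y\,\pi_k(e,y)\}$. This is a version of Kleene's inseparable pair. Comparing witnesses shows that $P_0$ and $P_1$ are disjoint in any model of $I\Delta_0$, however $A$ is interpreted.

Call $S\subseteq M$ a **separator** for $M$ if

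- $P_1^M\subseteq S$ and $P_0^M\cap S=\emptyset$, and
- $S\cap[0,c)$ is coded in $M$ for every $c\in M$.

We do not require $S$ to be definable.

**Lemma 2.** *If $M\models B\Sigma_n+\exp$ has an $n$-extension, then $M$ has a separator.*

*Proof.* Expand the extension $K$ by Lemma 1 and pick $b\in K\setminus M$. Let
$$S=\{e\in M:K\models\exists y<b\ \pi_1(e,y)\}.$$
Then $P_1^M\subseteq S$. Also $S$ misses $P_0^M$, because $P_0^M\subseteq P_0^K$ and $S\subseteq P_1^K$. For $c\in M$, the set $S\cap[0,c)$ has a code in $K$ below $2^c\in M$, and this code lies in $M$. ∎

The following $\Delta_0^A$ formula says that $y$ witnesses an error of $s$ at $e$:
$$\mathrm{Err}(s,e,y):\equiv(\pi_0(e,y)\wedge e\in s)\vee(\pi_1(e,y)\wedge e\notin s).$$
An element is *$\Sigma_1^A$-definable* if it is the unique solution of a standard $\Sigma_1^A$ formula.

**Lemma 3.** *Let $U\models I\Delta_0^A+\exp$, and let $L$ be a cut of $U$ closed under exponentiation. Suppose $s$ is $\Sigma_1^A$-definable in $U$ with parameters from $L$. Then $\mathrm{Err}(s,e,y)$ holds for some $e\in L$ and $y\in U$.*

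*Proof.* By pairing, assume that $s$ is defined by $\gamma(w,p)$ with a single parameter $p\in L$. Let $m$ be a standard index of
$$\chi(k,e):\equiv\exists w\,\bigl(\gamma(w,(e)_1)\wedge(k=0\leftrightarrow e\in w)\bigr),$$
and put $e=\langle m,p\rangle\in L$. If $e\in s$, then $\chi(0,e)$ holds and $\chi(1,e)$ fails, so $e\in P_0^U$. If $e\notin s$, then $\chi(1,e)$ holds and $\chi(0,e)$ fails, so $e\in P_1^U$. ∎

## 3. A fulfilling sequence and a gap

Fix $M_0,\lambda,\kappa$ as in Theorem A. In Sections 3–5 all structures carry the predicate $A$.

### The initial pair

Take a countable $M'\prec M_0$. By (K1) or (K2), together with Lemma 1, it has a proper end extension $K'\models I\Delta_0^A$. Regard $(K',M')$ as a structure with a predicate for $M'$.

The theory of this pair is consistent with the elementary diagram of $M_0$ relativized to that predicate. By compactness and Löwenheim–Skolem, there is therefore a pair $(K^0,N^0)$ such that

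- $M_0\prec N^0$ and $|N^0|=|K^0|=\kappa$;
- $K^0\models I\Delta_0^A$ is a proper end extension of $N^0$.

### The sequence

Since $N^0\models B\Sigma_1^A+\neg I\Sigma_1^A$, it has a proper cut
$$J=\{i:N^0\models\exists z\,\eta(i,z,q)\},\qquad\eta\in\Delta_0^A .$$
By pairing the parameter with an upper bound for $J$, we may assume $q>J$.

Call a coded sequence $(a_0,\dots,a_i)$ a **ladder** if $a_0=q$ and, for each $k<i$,
$$a_{k+1}\text{ is the least }v\text{ such that }v\ge2^{a_k}\text{ and }\exists z<v\ \eta(k,z,q).$$
A ladder fulfils $\forall x\exists y\,(y=2^x)$. Being a ladder is a $\Delta_0^A$ property with parameter $q$. By $\Delta_0^A$-induction, any two ladders agree on their common indices.

Let $I^0$ be the set of last indices of ladders in $N^0$. It contains $0$, is closed downwards, and is included in $J$. Since $I^0\subseteq J$ and $\exp$ holds, every ladder in $N^0$ can be prolonged. Thus $I^0$ is a cut below $q$.

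The terms $a_i$ for $i\in I^0$ are cofinal in $N^0$. Otherwise $\exp$ would give a common bound on the codes of all ladders, and $I^0$ would be a $\Delta_0^A$-definable proper cut.

Pick $b\in K^0\setminus N^0$. Apply overspill to the formula "there is a ladder with last index $i$ and code below $b$". We obtain in $K^0$ a ladder
$$\sigma=(a_0,\dots,a_\ell),\qquad I^0<\ell\le q.$$
Then $I^0=\{i\le\ell:a_i\in N^0\}$, so $I^0$ is definable in the pair from $\sigma$.

### The gap

Build a continuous elementary chain of pairs $(K^\alpha,N^\alpha)$ for $\alpha<\lambda$, each of size $\kappa$. Write $I^\alpha=\{i\le\ell:a_i\in N^\alpha\}$, computed in $K^\alpha$. At step $\alpha+1$, use compactness to add indices $i_\alpha,j_\alpha\le\ell$ such that

- $i_\alpha\in I^{\alpha+1}$ is above every element of $I^\alpha$;
- $j_\alpha\notin I^{\alpha+1}$ is below every element of $K^\alpha\setminus I^\alpha$.

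This is possible because $I^\alpha$ has no greatest element and its complement has no least element.

Let $(K,N)$ be the union of the chain, and let $I=\{i\le\ell:a_i\in N\}$. By elementarity, $N$ is a proper cut of $K\models I\Delta_0^A$, and the $a_i$ with $i\in I$ are cofinal in $N$. Also $M_0\prec N$ and $|N|=\kappa$.

For standard $k$ and $\alpha<\beta$ we have $j_\alpha+k<\ell$ and $j_\beta+k<j_\alpha$. Define
$$L_\alpha=\{x\in K:x\le y\text{ for some }y\in N^\alpha\},$$
$$U_\alpha=\{x\in K:x<a_{j_\alpha+k}\text{ for some standard }k\},$$
and put $c_\alpha=a_{i_\alpha}$.

**Lemma 4.**

1. *The $L_\alpha$ form an increasing chain, and the $U_\alpha$ a decreasing chain, of cuts closed under exponentiation. Moreover $L_\alpha<c_\alpha\in N\subseteq U_\alpha$.*
2. *$N=\bigcup_{\alpha<\lambda}L_\alpha$, and $L_\delta=\bigcup_{\alpha<\delta}L_\alpha$ for limit $\delta<\lambda$.*
3. *For every $b\in K\setminus N$ there is $\alpha<\lambda$ with $U_\alpha<b$.*
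4. *Every term $a_j\in U_\alpha$ is $\Sigma_1^A$-definable in $U_\alpha$ with parameters from $L_0$. The set $\{(i,a_i):i\in I\}$ is defined in $N$ by a $\Sigma_1^A$ formula $\mathrm{Val}(i,v)$ with parameter $q$.*

*Proof.* Parts 1 and 2 follow from the construction and the inequality $a_{j+1}\ge2^{a_j}$.

For part 3, we have $a_i<b$ for all $i\in I$. By overspill, $a_j<b$ for some $j\le\ell$ outside $I$. Choose $\alpha$ with $j\in K^\alpha$. Then $j_\alpha+k<j$ for all standard $k$, so $U_\alpha<b$.

For part 4, let $\mathrm{Val}(j,v)$ say that some ladder has $v$ as its $j$-th term. Since $j\le q\le a_j$, any exponentially closed cut containing $a_j$ contains the code of $(a_0,\dots,a_j)$. In such a cut, $\mathrm{Val}(j,v)$ has the unique solution $a_j$. Its parameters $j,q$ lie in $L_0$, because $j\le\ell\le q\in N^0$. Finally, the ladders in $N$ are exactly the initial parts of $\sigma$ with last index in $I$. ∎

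Part 4 is what the failure of induction provides. Every term of $\sigma$, on either side of the gap, has its index in the fixed cut $L_0$.

## 4. The model

Let $H_\alpha$ be the set of elements that are $\Sigma_1^A$-definable in $U_\alpha$ with parameters from $L_\alpha$. Then $L_\alpha\subseteq H_\alpha\subseteq U_\alpha$. By substituting definitions, every element that is $\Sigma_1^A$-definable in $U_\alpha$ with parameters from $H_\alpha$ belongs to $H_\alpha$. Set
$$M=\bigcap_{\alpha<\lambda}H_\alpha .$$
By Lemma 4, $L_0\subseteq M\subseteq N$, and $a_i\in M$ for every $i\in I$.

We prove $M\prec N$ in two steps.

**Lemma 5.** *Let $\theta\in\Delta_0^A$ and $\bar p\in M$. If $N\models\exists x\forall y\,\theta(x,y,\bar p)$, then there is $x\in M$ with $N\models\forall y\,\theta(x,y,\bar p)$.*

*Proof.* Take a witness $x_0\in N$, and choose $\beta$ with $x_0\in L_\beta$. By overspill there is $j\notin I$ with $j\le j_\beta$ such that
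$$K\models\forall y<a_j\ \theta(x_0,y,\bar p).$$
Let $x$ be the least element of $K$ satisfying $\forall y<a_j\,\theta(x,y,\bar p)$. Then $x\le x_0$. Since $a_j>N$, we have $N\models\forall y\,\theta(x,y,\bar p)$. It remains to show that $x\in H_\alpha$ for every $\alpha$.

If $\alpha\ge\beta$, then $x\in L_\beta\subseteq L_\alpha\subseteq H_\alpha$.

If $\alpha<\beta$, then $a_j\in U_\beta\subseteq U_\alpha$, so $a_j\in H_\alpha$ by Lemma 4(4). Also $\bar p\in H_\alpha$. The element $x$ is $\Delta_0^A$-definable in $U_\alpha$ from $a_j$ and $\bar p$. Hence $x\in H_\alpha$. ∎

The next lemma reduces arbitrary formulas to $\Pi_1^A$ formulas by bounding quantifiers with terms of $\sigma$. Recording the resulting truth table in a small parameter is an idea from the automorphism arguments of Kossak [Ko] and of [FKWY].

**Lemma 6.** *For every formula $\varphi(\bar x)$ there are $b\in L_0$ and a $\Pi_1^A$ formula $F(\bar x,t)$, with parameters from $L_0$, such that in $N$:*

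*(a) for every $\bar x$ there is $t<b$ with $F(\bar x,t)$;*

*(b) if $t<b$ and both $F(\bar x,t)$ and $F(\bar x',t)$ hold, then $\varphi(\bar x)\leftrightarrow\varphi(\bar x')$.*

*Proof.* We use induction on $\varphi$, allowing dummy variables in $\bar x$.

For atomic $\varphi$, take $b=2$ and $F:\equiv(t=1\leftrightarrow\varphi)$. The data for $\varphi$ also serve for $\neg\varphi$. Given data $(b_1,F_1)$ and $(b_2,F_2)$ for two conjuncts, take $b=b_1b_2$ and
$$F:\equiv\forall t_1<b_1\,\forall t_2<b_2\ \bigl(t=t_1b_2+t_2\to F_1(\bar x,t_1)\wedge F_2(\bar x,t_2)\bigr).$$

Now let $\varphi(\bar x)$ be $\exists y\,\psi(\bar x,y)$. Let $b$ and $F(\bar x,y,t)\equiv\forall z\,\theta(\bar x,y,t,z)$ be data for $\psi$, with $\theta\in\Delta_0^A$. For $\bar x\in N$, define in $K$ the table
$$R_{\bar x}=\{\langle t,i,j\rangle:\ t<b,\ \ i,j\le\ell,\ \ \exists y<a_i\,\forall z<a_j\ \theta(\bar x,y,t,z)\}.$$
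For $t<b$ we claim that
$$N\models\exists y\,F(\bar x,y,t)\iff\exists i\in I\ \forall j\in I\ \ \langle t,i,j\rangle\in R_{\bar x}.\tag{$*$}$$
The forward direction holds because the $a_i$ with $i\in I$ are cofinal in $N$. For the converse, suppose the left side fails, and let $i\in I$. Every $y<a_i$ has a counterexample $z\in N$. By $B\Sigma_1^A$, such counterexamples can all be found below one $a_j$ with $j\in I$. Then $\langle t,i,j\rangle\notin R_{\bar x}$. This proves $(*)$.

Choose $d\in L_0$ above all triples $\langle t,i,j\rangle$ with $t<b$ and $i,j\le\ell$. Let $b'=2^d\in L_0$, and let $F'(\bar x,r)$ be the $\Pi_1^A$ formula
$$\forall t<b\ \forall i,j,v,w\ \Bigl[\mathrm{Val}(i,v)\wedge\mathrm{Val}(j,w)\to\bigl(\langle t,i,j\rangle\in r\leftrightarrow\exists y<v\,\forall z<w\ \theta(\bar x,y,t,z)\bigr)\Bigr].$$
In $N$, it says that $r$ agrees with $R_{\bar x}$ on all triples with $t<b$ and $i,j\in I$.

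The table $R_{\bar x}$ is $\Delta_0^A$-definable in $K$ using $\sigma$, so it has a code $r<b'$. This gives (a).

For (b), suppose $F'(\bar x,r)$ and $F'(\bar x',r)$. By $(*)$, for every $t<b$,
$$N\models\exists y\,F(\bar x,y,t)\leftrightarrow\exists y\,F(\bar x',y,t).$$
Suppose $\psi(\bar x,y)$ holds. By the inductive hypothesis, choose $t<b$ with $F(\bar x,y,t)$. Then there is $y'$ with $F(\bar x',y',t)$, and the inductive hypothesis gives $\psi(\bar x',y')$. Thus $\varphi(\bar x)\to\varphi(\bar x')$. The converse is symmetric. ∎

**Proposition 7.** *$M_0\prec M\prec N$. The model $M$ has cardinality $\kappa$ and cofinality $\lambda$.*

*Proof.* We apply the Tarski–Vaught test. Suppose $N\models\varphi(x,\bar p)$ with $\bar p\in M$. Take $b,F$ from Lemma 6, and choose $t<b$ with $N\models F(x,\bar p,t)$.

The element $t$ and the parameters of $F$ lie in $L_0\subseteq M$. By Lemma 5 there is $x'\in M$ with $N\models F(x',\bar p,t)$. By Lemma 6(b), $N\models\varphi(x',\bar p)$. Hence $M\prec N$.

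Since $M_0\subseteq N^0\subseteq M\subseteq N$ and $M_0\prec N$, we get $M_0\prec M$ and $|M|=\kappa$. The sequence $(c_\alpha)_{\alpha<\lambda}$ is strictly increasing and cofinal in $M$, and $\lambda$ is regular. ∎

## 5. Proof of Theorem A

By Lemma 2 and Proposition 7, it suffices to prove the following.

**Proposition 8.** *$M$ has no separator.*

*Proof.* Suppose $S$ is a separator. For each $\alpha<\lambda$, let $s_\alpha\in M$ code $S\cap[0,c_\alpha)$ in $M$. The following statements hold in $M$, and therefore in $N$:
$$\forall e<c_\alpha\ (e\in s_\alpha\leftrightarrow e\in s_\beta)\qquad(\alpha<\beta),\tag{1}$$
$$\forall y\ \forall e<c_\alpha\ \neg\mathrm{Err}(s_\alpha,e,y).\tag{2}$$

By overspill in $K$, statement (2) remains true for all $y$ below some element of $K\setminus N$. By Lemma 4(3), there is therefore $f(\alpha)<\lambda$ such that
$$K\models\neg\mathrm{Err}(s_\alpha,e,y)\quad\text{for all }e<c_\alpha\text{ and all }y\in U_{f(\alpha)}.\tag{3}$$
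Since $\lambda$ is regular and uncountable, there is a limit ordinal $\delta<\lambda$ with $f(\alpha)<\delta$ for all $\alpha<\delta$.

Now $s_\delta\in M\subseteq H_\delta$. Lemma 3, applied to $U_\delta$ and $L_\delta$, gives $e\in L_\delta$ and $y\in U_\delta$ with $\mathrm{Err}(s_\delta,e,y)$.

By Lemma 4(2), $e\in L_\alpha$ for some $\alpha<\delta$, and so $e<c_\alpha$. By (1), read in $N$, the codes $s_\alpha$ and $s_\delta$ agree at $e$. Hence $\mathrm{Err}(s_\alpha,e,y)$. But $y\in U_\delta\subseteq U_{f(\alpha)}$, contradicting (3). ∎

This proves Theorem A.

## 6. Proof of Theorem B

Let $M\models B\Sigma_n+\exp$ have countable cofinality, and choose a countable cofinal $M_0\prec M$. By (K2) or (K3), $M_0$ has an $n$-extension $K_0$, which we take to satisfy $B\Sigma_{n-1}$ if $n\ge2$.

By elementary amalgamation there is $(K^*,M^*)\succ(K_0,M_0)$ with $M_0\prec M\prec M^*$. Then $K^*$ is an $n$-extension of $M^*$.

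Let $\mathcal F$ be the following family of partial unary functions definable with parameters in $K_0$:

- for $n=1$, those with $\Delta_0$ graph and bounded range;
- for $n\ge2$, those with $\Sigma_{n-1}$ graph.

Interpret these functions in $K^*$ by the same formulas, and put
$$K=\{g(m):g\in\mathcal F,\ m\in M,\ g(m)\text{ is defined}\}.$$
Constant functions show that $K_0\subseteq K$. The identity functions on $[0,u)$, for $u\in M_0$, show that $M\subseteq K$. Since $K_0\setminus M_0$ is disjoint from $M^*$, we have $K\ne M$. By pairing arguments, $K$ is closed under addition and multiplication.

**Elementarity.** If $n=1$, then $K$ is also closed under taking least witnesses to bounded existential quantifiers in $\Delta_0$ formulas. Thus $K\prec_{\Delta_0}K^*$, and so $K\models I\Delta_0$.

Let $n\ge2$. In $K_0$, every relation $\exists z\,\psi(v,y,z)$ with $\psi\in\Pi_{n-2}$ is uniformized by a member of $\mathcal F$. Namely, send $v$ to the first coordinate of the least witnessing pair $\langle y,z\rangle$. The same function uniformizes the relation in $K^*$. The Tarski–Vaught test now gives $K\prec_{\Sigma_{n-1}}K^*$. Together with $M\prec M^*\prec_{\Sigma_n}K^*$, this yields $M\prec_{\Sigma_n}K$.

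**End extension.** Suppose $g(m)\in K$ lies below an element of $M$. Choose $u\in M_0$ above both $m$ and $g(m)$. We claim that some $s\in M_0$ codes a function $[0,u)\to[0,u)$ with
$$K_0\models\forall v,w<u\ \bigl(g(v)=w\to s(v)=w\bigr).\tag{4}$$
By $\exp$, the codes in $K_0$ of all functions $[0,u)\to[0,u)$ lie below one element of $M_0$. For $n=1$ the claim therefore follows from $\Delta_0$ coding.

For $n\ge2$ we use the argument of the Chong–Mourad coding lemma [CM]. Write $g(v)=w$ as $\exists z\,\psi(v,w,z)$ with $\psi\in\Pi_{n-2}$. Suppose every $s$ violates (4). By $B\Sigma_{n-1}$ there is $b\in K_0$ such that every $s$ violates (4) with a witness $z<b$. But the partial function
$$\{(v,w):v,w<u,\ \exists z<b\ \psi(v,w,z)\}$$
is coded in $K_0$, so it extends to a coded total function $[0,u)\to[0,u)$. This is a contradiction, and the claim follows.

By elementarity, (4) holds in $K^*$. Hence $g(m)=s(m)\in M$, and $K$ is an $n$-extension of $M$. ∎

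## 7. Proofs of the corollaries

**Corollary C.** If $T\vdash I\Sigma_n$, apply (K4). Otherwise take a model $M_0$ of $T$ in which $I\Sigma_n$ fails. If $M_0\not\models B\Sigma_n$, it has no $n$-extension by (K1). If $M_0\models B\Sigma_n$, apply Theorem A. ∎

**Corollary D.** Start from a countable model of the given completion, and let $M$ be the model of Section 4 with $\lambda=\omega_1$. By Proposition 8, it suffices to show that an expansion of the stated kind would provide a separator.

(1) Here $n=1$. Consider the binary strings $\tau$ such that, for all $e,y<|\tau|$ and $k<2$, $\pi_k(e,y)$ implies $\tau(e)=k$. They form a $\Delta_1$ tree with nodes of every length. In a model of $\mathsf{WKL}_0^*$, this tree has a path, and any such path is a separator.

(2) Here $n=2$, so $A$ is $\Sigma_1$. Let $A_t$ consist of the elements of $A$ with a witness below $t$. Define a uniformly $\Delta_0$ family of sets by
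$$Q_e=\{t:\ \exists y<t\ \pi_1(e,y)\text{ holds with }A_t\text{ in place of }A\}.$$
The truth of $\pi_k(e,y)$ depends only on a bounded part of $A$. By $I\Sigma_1$, the set $A_t$ agrees with $A$ on that part for all large $t$. Hence $Q_e$ contains all large $t$ if $e\in P_1$, and $Q_e$ is bounded if $e\in P_0$.

The principle $\mathsf{COH}$ gives an unbounded set $C$ such that, for each $e$, one of $C\cap Q_e$ and $C\setminus Q_e$ is bounded. The class
$$S=\{e:C\setminus Q_e\text{ is bounded}\}$$
is $\Delta^0_2$, contains $P_1$, and misses $P_0$. By $B\Sigma^0_2$, its bounded initial parts are coded. Thus $S$ is a separator.

Finally, $\mathsf{RCA}_0+\mathsf{RT}^2_2$ proves both $\mathsf{COH}$ and, by a theorem of Hirst, $B\Sigma^0_2$; see [CJS]. ∎
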